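\documentclass[reqno,12pt]{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\RP}{{\mathbb{RP}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Levi-flat hypersurfaces swept out by hyperplanes]
{A short proof of Lebl's theorem on Levi-flat hypersurfaces swept out by hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H \subset \bP^n$ be the real-analytic hypersurface induced by a curve of
complex hyperplanes, and suppose a nontrivial real-analytic function defined
near $H$ vanishes on $H$. Lebl proved that $H$ is Levi-flat, that the closure
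of its top-dimensional smooth part is a union of hyperplanes, and that its
singular set has dimension $2n-2$, unless $H$ is a cone over a nonsingular
algebraic curve in $\bP^1$. We give a short proof, which needs no global
complexification of $H$ and no irreducibility. The main step is to show that
the points lying on a suitable \emph{pair} of hyperplanes form a subvariety.
We also shorten the verification of Lebl's nonalgebraic example in $\bP^2$.
\end{abstract}

\maketitle

\section{Introduction}

Complex-analytic subvarieties of the complex projective space $\bP^n$ are
algebraic, by Chow's theorem. Lebl \cite{Lebl:grass} investigated how much of
this rigidity remains for a real hypersurface swept out by a real
one-parameter family of complex hyperplanes. His main theorem describes the
leaves and the singular set of such a hypersurface. The purpose of this note
is to prove that theorem in a simpler way.

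Throughout, $n \geq 2$, and dimensions are real. A \emph{subvariety} is a
closed set given locally by finitely many real-analytic equations. For a
subvariety $H \subset \bP^n$ of dimension $2n-1$, write $H^*$ for the set of
points where $H$ is a real-analytic submanifold of dimension $2n-1$, and $H_s$
for the set of points where it is not a real-analytic submanifold of any
dimension. One calls $H$ \emph{Levi-flat} if the Levi form of $H^*$ vanishes.
This holds when each point of $H^*$ lies on a complex hypersurface contained
in $H$, and these hypersurfaces then give the leaves of the
\emph{Levi-foliation} of $H^*$. A singular holomorphic foliation
\emph{extends} the Levi-foliation if the two have the same germs of leaves
wherever both are regular.

For the local theory of singular Levi-flat hypersurfaces, see Burns and
Gong \cite{BG}, Brunella \cite{Brunella}, and Shafikov and Sukhov \cite{SS}.
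In projective space, rational first integrals were obtained under various
hypotheses by Lebl \cite{Lebl:alg}, by Fern\'andez-P\'erez, Mol and
Rosas \cite{FMR}, and recently by Sc\'ardua \cite{Scardua}. In those results
Levi-flatness is an assumption, whereas below it is a conclusion.

Let $G(n+1,n)$ be the Grassmannian of complex hyperplanes in $\bP^n$. By a
\emph{curve} we mean a one-dimensional subvariety of $G(n+1,n)$, or of an open
subset of it. The subvariety $H$ is \emph{induced} by $C \subset G(n+1,n)$ if
it is the smallest subvariety of $\bP^n$ that contains every member of $C$.

\begin{thm}[{Lebl \cite[Theorem 1.1]{Lebl:grass}}] \label{thm:main}
Let $C \subset G(n+1,n)$ be a curve without isolated points, for instance an
irreducible curve, and let $H \subset \bP^n$ be a subvariety of dimension
$2n-1$ induced by $C$. Assume that $H$ lies in the zero set of a real-analytic
function $r \not\equiv 0$ on a connected neighbourhood $V$ of $H$. Then
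\begin{enumerate}[(i)]
\item $H$ is Levi-flat,
\item $\overline{H^*}$ is a union of complex hyperplanes,
\item $\dim H_s$ equals $2n-2$ or $2n-4$.
\end{enumerate}
When $\dim H_s = 2n-4$, in suitable homogeneous coordinates
$[z_0,\ldots,z_n]$,
\begin{enumerate}[(i),start=4]
\item $H_s = \{ z_1 = z_2 = 0 \}$,
\item $H$ is the zero set of a real bihomogeneous polynomial
$\rho(z_1,z_2,\bar z_1,\bar z_2)$,
\item the Levi-foliation is extended by the foliation
$z_2\, dz_1 - z_1\, dz_2 = 0$.
\end{enumerate}
\end{thm}

Taking $V$ connected loses nothing: any two hyperplanes meet, so by minimality
$H$ lies in one component of any neighbourhood. In \cite{Lebl:grass} the curve
is assumed irreducible.

The only earlier proof we know is the original one. For (i) and (ii), it
places the complexification of $H$ in a Stein neighbourhood given by Grauert's
theorem, passes to an irreducible component, and chooses a global generator of
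its ideal. It then propagates two differential conditions along the regular
locus. For (iii), it computes the intersection of two families of hyperplanes
in coordinates and studies the rank of the resulting map case by case.

We get (i) and (ii) from the minimality of $H$, using $r$ as it is given,
whatever its multiplicities and extra zeros. Minimality cannot be applied to
the union of the hyperplanes in $H$, because that union need not be a
subvariety. It can be applied to a slightly larger set, defined by pairs of
hyperplanes. For (iii), the computation is replaced by the transversality of
two smooth hypersurfaces. The following example from \cite{Lebl:grass} shows
where the pairs come from.

\begin{example}
Write $z = x+iy \in \C^2$. The lines $L_c = \{ z_2 = c z_1 + c^2 \}$ with
$c \in \R$ lie in the zero set of
$r(z,\bar z) = x_2 y_1^2 - x_1 y_1 y_2 - y_2^2$. So do the real points with
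$x_1^2 + 4x_2 < 0$, which are on none of these lines. Each such point,
however, lies on $L_c \cap L_{\bar c}$ for a nonreal $c$, and
$r(z,\bar w) = 0$ for all $z \in L_c$ and $w \in L_{\bar c}$.
\end{example}

Several ingredients are borrowed. Projecting an incidence variety is the
classical way to see that the linear spaces on a projective variety sweep out
a subvariety \cite[Lecture 6]{Harris}. The use of $r(z,\bar w)$ to detect
complex varieties in a real one goes back to Diederich and
Forn{\ae}ss \cite{DF}; see also \cite{ARS}. Sheffer and Zahl
\cite[\S 5.2]{SZ} treat real-algebraic sets ruled by complex planes by a
related test, built from the gradient of a defining polynomial.
Section~\ref{sec:cone} is a version of the usual proof of Chow's theorem,
which serves the same purpose in \cite{Lebl:alg,Lebl:grass}.

The hypersurfaces induced by curves need not be algebraic. For completeness,
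we end with a short proof of this fact. The example is Lebl's, with a smaller
auxiliary set.

\begin{thm}[{Lebl \cite[\S 5]{Lebl:grass}}] \label{thm:example}
There is a singular Levi-flat subvariety $H \subset \bP^2$ of dimension $3$
whose leaves are open pieces of complex lines, and for which no proper
real-algebraic subvariety of $\bP^2$ contains $H^*$.
\end{thm}

\section{Hyperplanes through the smooth points} \label{sec:smooth}

We first record the standard facts that we use.
\begin{enumerate}[(A)]
\item \label{fact:complex}
The common zero set of any family of holomorphic functions is
complex-analytic. The image of a complex-analytic set under a proper
holomorphic map of complex manifolds is complex-analytic (Remmert's theorem).
See \cite{Whitney}.
\item \label{fact:real}
The points at which a $d$-dimensional subvariety is not a $d$-dimensional
submanifold form a semianalytic set of dimension less than $d$
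\cite[\S\S 2, 7]{BM}.
\end{enumerate}
By \ref{fact:real}, $\dim H_s \leq 2n-2$, every smooth real-analytic
hypersurface contained in $H$ lies in $\overline{H^*}$, and the smooth points
are dense in a curve without isolated points. By the identity theorem, a
linear subspace of $\bP^n$ lies in $H$ as soon as an open piece of it does.

For $a \in \C^{n+1}$, put $a \cdot z = \sum a_j z_j$. The first lemma says
that a moving hyperplane sweeps out a smooth hypersurface. It will be used
twice.

\begin{lemma} \label{lemma:sweep}
Let $L_t = \{ a(t) \cdot z = 0 \}$ be hyperplanes, with $a(t)$ real-analytic
near $0 \in \R$. If $q \in L_0$ and $a'(0) \cdot q \neq 0$, then the $L_t$
with $t$ near $0$ cover a smooth real-analytic hypersurface through $q$ whose
complex tangent space at $q$ is that of $L_0$.
\end{lemma}

\begin{proof}
Work in an affine chart at $q$ and let $t$ be complex. The implicit function
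theorem solves $a(t) \cdot z = 0$ as $t = \tau(z)$, with $\tau$ holomorphic
and $\tau(q) = 0$. At $q$ we have
$d\tau = -\,(a(0) \cdot dz)/(a'(0) \cdot q) \neq 0$. The required hypersurface
is $\{ \Im \tau = 0 \}$.
\end{proof}

Near a point $(p,p)$ of $V \times V$ there is exactly one function
$r(z,\bar w)$ that is holomorphic in $z$, antiholomorphic in $w$, and equal to
$r$ on the diagonal. By uniqueness it does not depend on the coordinates. Let
$Z$ be the set of $p \in V$ that lie on two hyperplanes $L$ and $M$, possibly
equal, such that
\begin{equation} \label{eq:pair}
r(z,\bar w) = 0 \qquad \text{for all $z \in L$ and $w \in M$ near $p$.}
\end{equation}

\begin{lemma} \label{lemma:pair}
Under the hypotheses of Theorem~\ref{thm:main}, $H \subset Z$.
\end{lemma}

\begin{proof}
We claim that $Z$ is a subvariety of $V$. Take a ball $B$ in an affine chart,
so small that $r(z,\zeta)$ is holomorphic on $B \times B'$, where $B'$ is the
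conjugate ball. Let $E$ be the set of
$(z,\zeta,[a],[b]) \in B \times B' \times \bP^{n-1} \times \bP^{n-1}$ such
that
\begin{equation*}
r(z+u,\zeta+v) = 0 \qquad
\text{for all small $u,v \in \C^n$ with $a \cdot u = b \cdot v = 0$.}
\end{equation*}
Where $a_j \neq 0$ and $b_k \neq 0$, solve the two linear equations for $u_j$
and $v_k$, and expand $r(z+u,\zeta+v)$ in the remaining components of $u$ and
$v$. The Taylor coefficients are holomorphic in $(z,\zeta,[a],[b])$, and their
common zero set is $E$. The projection to $B \times B'$ is proper. By
\ref{fact:complex}, both $E$ and its image $E'$ are complex-analytic. Since
$Z \cap B = \{ p : (p,\bar p) \in E' \}$, the claim follows.

If $L$ is a hyperplane in $H$, then $r(z,\bar z) = 0$ on $L$. Hence
\eqref{eq:pair} holds with $M = L$ at each point of $L$. Thus $Z \cap H$ is a
subvariety of $\bP^n$ containing every member of $C$, and by minimality it
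equals $H$.
\end{proof}

At a general point of $H^*$, the two hyperplanes have to coincide. This gives
parts (i) and (ii) of Theorem~\ref{thm:main}.

\begin{lemma} \label{lemma:ruled}
Under the hypotheses of Theorem~\ref{thm:main}, $H$ is Levi-flat and
$\overline{H^*}$ is a union of hyperplanes.
\end{lemma}

\begin{proof}
Locally $H^* = \{ \varphi = 0 \}$, with $\varphi$ real-valued and
real-analytic and $d\varphi \neq 0$. For $p \in H^*$, let $T_p$ be the
hyperplane through $p$ tangent to $\ker \partial\varphi(p)$. It depends
real-analytically on $p$.

Dividing $r$ locally by the highest possible power of $\varphi$, we see that
for a dense set of $p \in H^*$ we have $r = \varphi^k h$ near $p$, with
$h(p) \neq 0$. At such a point, Lemma~\ref{lemma:pair} gives hyperplanes $L$
and $M$ through $p$ with
\begin{equation*}
\varphi(z,\bar w) = 0 \qquad \text{for all $z \in L$ and $w \in M$ near $p$.}
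\end{equation*}
Differentiating at $(p,p)$, first in $z$ and then in $\bar w$, gives $L = T_p$
and $M = T_p$. We may therefore put $w = z$, and we find $T_p \subset H$. By
continuity, $T_p \subset H$ for every $p \in H^*$. So $H$ is Levi-flat.

Now fix $p \in H^*$ and a real-analytic arc $p(t)$ in $H^*$ with $p(0) = p$,
not tangent to $T_p$ at $t = 0$. Lift the arc to $\C^{n+1}$ and write
$T_{p(t)} = \{ a(t) \cdot z = 0 \}$ with $a$ real-analytic. Differentiating
$a(t) \cdot p(t) = 0$ gives $a'(0) \cdot p = -a(0) \cdot p'(0) \neq 0$. Hence
$a'(0) \cdot q \neq 0$ for a dense set of $q \in T_p$. By
Lemma~\ref{lemma:sweep}, each such $q$ lies on a smooth hypersurface contained
in $H$. Thus $T_p \subset \overline{H^*}$. Finally, since $G(n+1,n)$ is
compact, every point of $\overline{H^*}$ lies on a limit of hyperplanes $T_p$,
and this limit is contained in $\overline{H^*}$.
\end{proof}

\section{Hyperplanes with a common point} \label{sec:cone}

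The function $r$ plays no further role. Part (v) will come from the case
$m = 2$ of the following lemma.

\begin{lemma} \label{lemma:cone}
Let $H$ be induced by a nonempty set $C$, and let $m \leq n$. If each member
of $C$ has an equation involving only $u = (z_1,\ldots,z_m)$, then $H$ is the
zero set of a real bihomogeneous polynomial $\rho(u,\bar u)$.
\end{lemma}

\begin{proof}
Put $v = (z_{m+1},\ldots,z_n)$. For a fixed $u \in \C^m$, let $E_u$ be the
linear subspace of $\bP^n$ formed by all points $[z_0,\lambda u,v]$ with
$\lambda \in \C$. In the chart $z_0 = 1$, let $f$ be a real-analytic function
whose zero set near the origin is $H$. Then $E_u \subset H$ if and only if
$f(\lambda u,v) = 0$ for all small $\lambda$ and $v$.

The Taylor coefficients of $f(\lambda u,v)$ in
$(\lambda,\bar\lambda,v,\bar v)$ are polynomials, homogeneous in $u$ and in
$\bar u$ separately. By Hilbert's basis theorem, finitely many of them, say
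$g_i$ of total degree $d_i$, have the same common zeros as all of them. Choose
$d > \max d_i$ and set
\begin{equation*}
\rho(u,\bar u) = \sum_i \lvert g_i(u,\bar u) \rvert^2 \,
\lVert u \rVert^{2(d-d_i)} .
\end{equation*}
This polynomial is real of bidegree $(d,d)$, and it vanishes at $u$ exactly
when $E_u \subset H$. (For $u = 0$ both conditions hold, as $E_0$ lies in each
member of $C$.)

A point $[z_0,u,v]$ belongs to $E_u$, so $\{ \rho = 0 \} \subset H$. If the
point lies on some $L \in C$, then $E_u \subset L \subset H$, so $\rho$
vanishes there. By minimality, $H = \{ \rho = 0 \}$.
\end{proof}

\section{The size of the singular set} \label{sec:sing}

A point on two distinct hyperplanes of $H$ belongs to $H_s$, because their
tangent spaces together span that of $\bP^n$. A \emph{pencil} is a complex
projective line in $G(n+1,n)$. Theorem~\ref{thm:main} now splits according to
whether $C$ lies in a pencil.

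\begin{lemma} \label{lemma:large}
Let $H$ and $C$ be as in Theorem~\ref{thm:main}. If no pencil contains $C$,
then $\dim H_s = 2n-2$.
\end{lemma}

\begin{proof}
Near a smooth point $L$ of $C$, parametrize $C$ regularly as
$L_t = \{ a(t) \cdot z = 0 \}$ with $L_0 = L$. The vectors $a(0)$ and $a'(0)$
are independent over $\C$. They span the \emph{tangent pencil} $P_L$, which
depends continuously on $L$.

Fix $L$. Since smooth points are dense, $C$ has a smooth point $M \notin P_L$.
Then $P_M \neq P_L$, so no neighbourhood of $L$ in $C$ lies in $P_M$. After
moving $L$ slightly, we have both $M \notin P_L$ and $L \notin P_M$.

Parametrize $C$ near $M$ in the same way, as $M_s = \{ b(s) \cdot z = 0 \}$.
The two conditions say that neither $a'(0)$ nor $b'(0)$ is in the span of
$a(0)$ and $b(0)$. So there is a point $q \in L \cap M$ with
$a'(0) \cdot q \neq 0$ and $b'(0) \cdot q \neq 0$. Lemma~\ref{lemma:sweep}
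gives two smooth hypersurfaces through $q$. Their complex tangent spaces at
$q$ differ, so they meet transversally, in a manifold of dimension $2n-2$.
Each point of this manifold near $q$ lies on two distinct hyperplanes $L_t$
and $M_s$, and hence in $H_s$. The opposite inequality is \ref{fact:real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) are Lemma~\ref{lemma:ruled}. By Lemma~\ref{lemma:large}, we
may assume that $C$ lies in a pencil. Choose coordinates in which this pencil
consists of the hyperplanes containing $\Lambda = \{ z_1 = z_2 = 0 \}$.

Lemma~\ref{lemma:cone} gives (v). In particular, $H$ is a union of members of
the pencil. Off $\Lambda$ these members are the leaves of
$z_2\, dz_1 - z_1\, dz_2 = 0$, which gives (vi).

As $C$ has at least two members, $\Lambda \subset H_s$. If $H_s = \Lambda$,
then $\dim H_s = 2n-4$ and (iv) holds. Otherwise $H_s$ has a point in, say,
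the chart $z_2 = 1$. In that chart $H$, and therefore $H_s$, is invariant
under translation in every variable but $z_1$. So $H_s$ contains an affine
complex hyperplane, and $\dim H_s = 2n-2$.
\end{proof}

\section{A hypersurface that is not algebraic} \label{sec:example}

Let $X = \{ (s,t) \in \R^2 : t^2 + \cosh s = 2 \}$. This curve is compact,
nonsingular and strictly convex. No polynomial $P \neq 0$ vanishes on it.
Otherwise, writing $P(s,t)P(s,-t) = Q(s,t^2)$, we would get
$Q(s,2-\cosh s) \equiv 0$ with $Q \neq 0$, although $\cosh$ is a
transcendental function.

Call a complex line in $\bP^2$ \emph{real} if it has an equation with real
coefficients. Identify $(s,t)$ with the real line $z_0 = s z_1 + t z_2$. Let
$K$ be the union of the lines of $X$, and put $H = K \cup \RP^2$.

The next lemma applies Weierstrass preparation in the parameter of the leaves,
a device also used in \cite{SS}. It replaces the analysis of a complexified
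finite map in \cite{Lebl:grass}.

\begin{lemma} \label{lemma:example}
$H$ is a subvariety of $\bP^2$.
\end{lemma}

\begin{proof}
A point $[x+iy] \notin \RP^2$, where $x,y \in \R^3$, lies on exactly one real
line, whose coefficient vector is $x \times y$. So off $\RP^2$, the set $H$ is
the inverse image of $X$ under a real-analytic map.

Let $p \in \RP^2$. By strict convexity, at most two lines of $X$ pass through
$p$. Choose real affine coordinates $x+iy \in \C^2$ centered at $p$ in which
these lines have finite slopes $m_j$. By compactness, if $x \in \R^2$ is near
$0$, then each line of $X$ through $x$ has slope near some $m_j$.

Near $(0,m_j)$, the line through $x$ with real slope $m$ belongs to $X$
exactly when a real-analytic equation $g_j(x,m) = 0$ holds, and
$g_j(0,\cdot) \not\equiv 0$. Replace each $g_j$ by its Weierstrass polynomial
in $m - m_j$. Let $W(x,m)$ be the product of these polynomials (possibly
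empty), which is monic in $m$ of some degree $d$. For $x$ near $0$, the slopes
of the lines of $X$ through $x$ are exactly the real roots of $W(x,\cdot)$.

For $y \neq 0$, the only real line through $x+iy$ is the one through $x$ with
direction $y$. Hence, near $p$, the set $H$ is the zero set of
\begin{equation*}
(y_1^2+y_2^2)\, y_1^d \, W(x,y_2/y_1) .
\end{equation*}
This function is real-analytic in $x$ and polynomial in $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\Omega \subset \C^3$ be the open set where $z_1$ and $z_2$ are
independent over $\R$. On $\Omega$, the equation $z_0 = s z_1 + t z_2$ defines
real-analytic coordinates $(s,t,z_1,z_2)$, in which the cone over $H$ is given
by $(s,t) \in X$. So $\dim H = 3$, and these points of the cone lie over
$H^*$.

Suppose a polynomial in $(z,\bar z)$ vanishes on the cone over $H^*$. For
fixed independent $z_1$ and $z_2$, it is a polynomial in $(s,t)$ vanishing on
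$X$. It therefore vanishes on $\Omega$, and so identically.

The set $H \setminus K$ is open in $H$ and lies in the surface $\RP^2$, so
$H^* \subset K$. Thus each point of $H^*$ lies on a complex line contained in
$H$. Hence $H$ is Levi-flat, and its leaves are open pieces of these lines. It
is singular wherever two of the lines meet.
\end{proof}

\end{document}
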